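\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\p}{\phi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\title[Biminimal properly immersed submanifolds]{A short proof of Maeta's theorem\\ on biminimal properly immersed submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a complete Riemannian manifold whose sectional curvature satisfies $-L(1+\dist_N(\cdot,q_0)^2)^{\alpha/2}\le K^N\le 0$. Maeta proved that, for $\alpha<2$, non-negative biminimal properly immersed submanifolds of $N$ are minimal. We give a short proof, valid for $\alpha\le2$, by minimizing a small perturbation of $1/|\bH|$. Separately, we show by an example that the statement fails for every $\alpha>2$. This example also disproves the global version of the generalized Chen conjecture.
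\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}\label{intro}

A map $\p:(M^m,g)\to(N^n,h)$ is harmonic when its tension field $\tau(\p)$ vanishes. More generally, it is {\em biharmonic} when it is critical for $E_2(\p)=\int_M|\tau(\p)|^2dv_g$ (cf.~\cite{Jiang}). An isometric immersion with mean curvature vector field $\bH$ has $\tau(\p)=m\bH$, so minimal submanifolds are biharmonic. B.-Y.~Chen \cite{Chen} conjectured a converse.

\begin{conj}\label{chen}
A Euclidean space contains no non-minimal biharmonic submanifold.
\end{conj}

For hypersurfaces, a proof is given in the recent preprint \cite{FHY}. In arbitrary codimension, K.~Akutagawa and S.~Maeta \cite{AM} settled the case of {\em properly immersed} submanifolds, for which preimages of compact sets are compact. Y.-L.~Ou and L.~Tang \cite{OT} showed that the Euclidean space cannot be replaced by an arbitrary manifold of non-positive curvature. Their examples are incomplete, and Maeta \cite{Maeta} proposed a global version.

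\begin{conj}\label{global}
If $K^N\le0$, then $N$ contains no complete non-minimal biharmonic submanifold.
\end{conj}

N.~Nakauchi and H.~Urakawa \cite{NU} confirmed this when $|\bH|$ is square integrable. Maeta treated proper immersions, in the following wider class due to E.~Loubeau and S.~Montaldo. The notation is recalled in Section~\ref{pre}.

\begin{defi}[cf.~\cite{LM}, \cite{Maeta}]
An isometric immersion $\p:M\to N$ is {\em non-negative biminimal} if there is a constant $\lambda\ge0$ such that
\begin{equation}\label{bimin}
\Big[\Delta^{\p}\bH+\sum_{i=1}^mR^N(\bH,e_i)e_i\Big]^{\perp}=\lambda\bH .
\end{equation}
\end{defi}

Biharmonic submanifolds satisfy \eqref{bimin} with $\lambda=0$. Our purpose is to give a simple proof of the following theorem. For $\alpha<2$ it is the main theorem of \cite{Maeta}.

\begin{thm}\label{main}
Let $(N,h)$ be a complete Riemannian manifold such that
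\begin{equation}\label{curv}
-L\big(1+\dist_N(\cdot,q_0)^2\big)^{\alpha/2}\le K^N\le0
\end{equation}
for some $L>0$, $q_0\in N$ and $0\le\alpha\le2$. If $\p:M\to N$ is a proper, non-negative biminimal isometric immersion, then $\bH\equiv0$.
\end{thm}

Put $r=\dist_N(\cdot,q_0)$. The earlier proofs, like ours, start from the inequality $\Delta|\bH|^2\ge2m|\bH|^4$ and use a comparison theorem for $r$. Maeta maximizes $(\rho^2-r^2)^2|\bH|^2$ over a ball of radius $\rho$, solves a quadratic inequality to get an interior estimate for $\bH$, and follows its growth in $\rho$. He then repeats the argument with Calabi's barriers at the cut locus. Y.~Luo \cite{Luo} extends the theorem to $p$-biharmonic submanifolds by the same scheme. S.~Asserda and M.~Kassi \cite{AK} consider biharmonic submanifolds of a simply connected $N$, under a curvature bound which allows $\alpha=2$. They use the same cut-off function to bound the growth of $\bH$, deduce the Omori--Yau maximum principle on $M$, and apply it separately for bounded and unbounded $\bH$.

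We show that no estimate for $\bH$ is needed. We lift to the universal covering of $N$, where there is no cut locus, and look at a minimum point of
$$
\frac1{|\bH|}+\ep\log(1+r^2).
$$
The only uncontrolled term in the Laplacian of the perturbation has size $\ep|\bH|$, and it enters the computation multiplied by $1/|\bH|$. So the second derivative test gives a contradiction at once. The proof uses no cut-off function, no barrier, no generalized maximum principle and no division into cases.

Two of the ideas are classical. Perturbing a function so that it attains an extremum goes back to H.~Omori \cite{Omori} and S.-T.~Yau \cite{Yau} (see \cite{PRS} for proper immersions with controlled mean curvature). Passing to a negative power is the usual device for the inequality $\Delta u\ge ku^2$ (cf.~\cite{CY1}, \cite{CY2}), and $(1+|\bH|^2)^{-1/4}$ is used in \cite{AK}. The simplification comes from the cancellation above and from the lifting.

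We also show that the range of $\alpha$ reached by this argument is optimal.

\begin{thm}\label{sharp}
For every $\alpha>2$, there is a complete metric on $\mathbb R^5$ which satisfies \eqref{curv} and admits a non-minimal, properly embedded biharmonic hypersurface. In particular, Conjecture~$\ref{global}$ is false.
\end{thm}

Section~\ref{pre} fixes the notation and recalls the textbook facts that we use. Theorem~\ref{main} is proved in Section~\ref{proof}. The last two sections are complements, not needed for that proof: Section~\ref{example} proves Theorem~\ref{sharp}, and Section~\ref{hyp} adapts the argument to hypersurfaces in manifolds of non-positive Ricci curvature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}\label{pre}

Manifolds have no boundary, and $M$ need not be connected. Let $\p:(M^m,g)\to(N,h=\langle\cdot,\cdot\rangle)$ be an isometric immersion, and let $\{e_i\}$ be a local orthonormal frame of $M$, identified with its image under $d\p$. The connections of $M$, $N$ and $\p^{-1}TN$ are written $\nabla$, $D$ and $\nabla^\p$. We put $\Delta=\operatorname{trace}\nabla^2$, $\Delta^\p=\operatorname{trace}(\nabla^\p)^2$ and $R^N(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. With $\perp$ denoting the normal part, $m\bH=\sum_i(\nabla^\p_{e_i}e_i)^\perp$. For a smooth function $\psi$ on $N$, the chain rule gives
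\begin{equation}\label{chain}
\Delta(\psi\circ\p)=\sum_{i=1}^mD^2\psi(e_i,e_i)+m\langle D\psi,\bH\rangle .
\end{equation}

Let $N$ be complete, $q\in N$ and $d=\dist_N(\cdot,q)$. The function $d^2$ is smooth near each point $y$ outside the cut locus of $q$. If $K^N\ge-\kappa^2$, $\kappa>0$, along the minimizing geodesic from $q$ to $y$, then the Hessian comparison theorem and the inequality $t\coth t\le1+t$ give
\begin{equation}\label{hess}
D^2(d^2)\le2(1+\kappa d)\,h\qquad\text{at }y.
\end{equation}
If $N$ is simply connected and $K^N\le0$, the cut locus is empty by the Cartan--Hadamard theorem. Both theorems can be found in \cite{Sakai}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Proof of main theorem}\label{proof}

We begin with the minimum point argument.

\begin{lemm}\label{liouville}
Let $N$ be complete with $-L(1+r^2)\le K^N\le0$, and let $\p:M\to N$ be a proper isometric immersion. If $\Delta|\bH|^2\ge2m|\bH|^4$ on $M$, then $\bH\equiv0$.
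\end{lemm}

\begin{proof}
We may assume that $N$ is simply connected. Indeed, let $\pi:\tilde N\to N$ be the universal Riemannian covering. The set $\{(x,y)\in M\times\tilde N:\p(x)=\pi(y)\}$ covers $M$, and the immersion $(x,y)\mapsto y$ is locally a copy of $\p$. It is proper, because the preimage of a compact set $S$ is closed in $\p^{-1}(\pi(S))\times S$. The curvature bound holds on $\tilde N$, with a lift of $q_0$ as base point, because $\pi$ does not increase distances.

Now $\psi=\log(1+r^2)\ge0$ is smooth on $N$. By \eqref{hess} with $\kappa^2=L(1+r^2)$,
$$
|D\psi|=\frac{2r}{1+r^2}\le1,\qquad D^2\psi\le\frac{D^2(r^2)}{1+r^2}\le Ch,\qquad C:=2+2\sqrt L .
$$
Writing $\psi$ also for $\psi\circ\p$, we get from \eqref{chain}
\begin{equation}\label{psi}
|\nabla\psi|\le1,\qquad\Delta\psi\le m(C+|\bH|).
\end{equation}

Suppose that $U=\{\bH\ne0\}$ contains a point $x_0$, and put $w=1/|\bH|$ on $U$. Since $\Delta(w^{-2})=2w^{-4}(3|\nabla w|^2-w\Delta w)$, the hypothesis reads
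\begin{equation}\label{w}
m\le3|\nabla w|^2-w\Delta w .
\end{equation}
For $\ep>0$, let $f=w+\ep\psi$. For $c>0$, the set $\{f\le c\}$ lies in $\{|\bH|\ge1/c,\ \psi\le c/\ep\}$, which is a compact subset of $U$ because $\p$ is proper. Hence $f$ attains its minimum at some $p\in U$, where
$$
\nabla w=-\ep\nabla\psi,\qquad-\Delta w\le\ep\Delta\psi,\qquad w(p)\le w(x_0)+\ep\psi(x_0).
$$
Inserting these relations and \eqref{psi} into \eqref{w}, and using $w|\bH|=1$, we find
$$
m\le3\ep^2+m\ep\big(Cw(p)+1\big)\le3\ep^2+m\ep\big(Cw(x_0)+C\ep\psi(x_0)+1\big).
$$
This is false for small $\ep$. So $U$ is empty.
\end{proof}

The next inequality is known \cite{Maeta}, and we include its proof.

\begin{lemm}\label{bochner}
If $K^N\le0$ and $\p$ is non-negative biminimal, then $\Delta|\bH|^2\ge2m|\bH|^4$.
\end{lemm}

\begin{proof}
Since $\bH$ is normal, \eqref{bimin} gives
\begin{equation}\label{sign}
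\langle\Delta^\p\bH,\bH\rangle=\lambda|\bH|^2-\sum_{i=1}^m\langle R^N(\bH,e_i)e_i,\bH\rangle\ge0 .
\end{equation}
Differentiating $\langle\bH,e_i\rangle=0$ gives $\sum_i\langle\nabla^\p_{e_i}\bH,e_i\rangle=-m|\bH|^2$. So $|\nabla^\p\bH|^2\ge m|\bH|^4$ by the Cauchy--Schwarz inequality, and
\[
\tfrac12\Delta|\bH|^2=|\nabla^\p\bH|^2+\langle\Delta^\p\bH,\bH\rangle\ge m|\bH|^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
As $\alpha\le2$, \eqref{curv} implies $-L(1+r^2)\le K^N\le0$. Lemma~\ref{bochner} supplies the remaining hypothesis of Lemma~\ref{liouville}, so $\bH\equiv0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf A counterexample to Conjecture \ref{global}}\label{example}

We turn to Theorem~\ref{sharp}. By \cite{Ou}, a hypersurface with unit normal $\xi$, shape operator $A=-D\xi$ and $\bH=H\xi$ is biharmonic if and only if
\begin{equation}\label{ou}
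\begin{gathered}
\Delta H=\big(|A|^2-\Ric^N(\xi,\xi)\big)H,\\
2A(\nabla H)+mH\nabla H=2H\,(\Ric^N\xi)^{\top}.
\end{gathered}
\end{equation}
If $A=H\,\mathrm{Id}$, the Codazzi equation gives $(\Ric^N\xi)^\top=(m-1)\nabla H$, so the second equation is automatic when $m=4$. This feature of dimension four is well known, and the hypersurfaces in \cite{OT} are also of this kind.

Fix $\alpha>2$ and put $b(s)=(1+s^2)^{(\alpha+2)/4}-1$. This function is even and non-negative, with $b(0)=0$, $b''\ge2$ and $b''+(b')^2=O((1+s^2)^{\alpha/2})$.

\begin{lemm}\label{ode}
For small $\delta>0$, the solution of
\begin{equation}\label{Heq}
H''+3b'H'=4H+4H^3,\qquad H(0)=\delta,\quad H'(0)=0
\end{equation}
exists on $\mathbb R$ and satisfies $0<H\le\frac12$. Moreover, $H'$, $b'H'$ and $H''$ are $O(\delta)$ uniformly on $\mathbb R$.
\end{lemm}

\begin{proof}
The solution is even, so let $s\ge0$. Put $Q(s)=e^{-3b(s)}\int_0^se^{3b(\sigma)}d\sigma$. For $0<\sigma\le s$, convexity gives $b(\sigma)\le\sigma b(s)/s$. Hence $Q(s)\le s/(3b(s))$, which is $O(s^{-\alpha/2})$ as $s\to\infty$. Therefore $Q$ and $b'Q$ are bounded, and $I=\int_0^\infty Q\,ds$ is finite because $\alpha>2$.

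As long as $0<H\le\frac12$, we have $0<(e^{3b}H')'\le5e^{3b}H$. Thus $H$ increases, and integration gives first $0\le H'\le5QH$ and then $\delta\le H\le\delta e^{5I}$. If $\delta e^{5I}<\frac12$, these bounds persist and the solution exists for all $s\ge0$. They show that $H'$ and $b'H'$ are $O(\delta)$, and so is $H''$ by \eqref{Heq}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sharp}$]
With $H$ as in Lemma~\ref{ode} and $(t,s,y)\in\mathbb R\times\mathbb R\times\mathbb R^3$, define
$$
h=dt^2+a^2\big(ds^2+e^{2b(s)}|dy|^2\big),\qquad a=\cosh t-H(s)\sinh t .
$$
We have $a\ge\frac12\cosh t$ and $|a_t|\le3a$. In particular, $4h$ dominates the Euclidean metric. So $h$ is complete, and $|s|\le2r$ if $q_0$ is the origin.

The hypersurface $M=\{t=0\}$ is properly embedded, hence complete, and its metric is $ds^2+e^{2b}|dy|^2$. For $\xi=\partial_t$, we have along $M$
$$
A=-\frac{a_t}{a}\,\mathrm{Id}=H\,\mathrm{Id},\qquad\Ric^N(\xi,\xi)=-\frac{4a_{tt}}a=-4,\qquad\Delta H=H''+3b'H' .
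$$
By \eqref{ou} and \eqref{Heq}, $M$ is biharmonic, and its mean curvature $H$ is positive.

It remains to verify \eqref{curv}. The metric $h$ is a warped product with flat fiber $\mathbb R^3$ and warping function $F=ae^b$. Its base $(\mathbb R^2,dt^2+a^2ds^2)$ has curvature $-a_{tt}/a=-1$. Let $P=F^{-1}\operatorname{Hess}F$, computed on the base. By the curvature formulas for warped products \cite{BO}, each sectional curvature of $h$ is a convex combination of $-1$, $-|DF|^2/F^2$ and the eigenvalues of $-P$.

Put $\ell=\log a$ and $\eta=b'\ell_s+\ell_{ss}$. In the orthonormal frame $\partial_t,\ a^{-1}\partial_s$, we compute
$$
P=\begin{pmatrix}1&-a^{-3}H'\\[2pt]-a^{-3}H'&a^{-2}\big(b''+(b')^2+a_t^2+\eta\big)\end{pmatrix},
\qquad
\frac{|DF|^2}{F^2}=\frac{a_t^2+(b'+\ell_s)^2}{a^2}.
$$
Here $\ell_s=-a^{-1}H'\sinh t$ and $\ell_{ss}=-a^{-1}H''\sinh t-\ell_s^2$. Since $|\sinh t|\le2a$, Lemma~\ref{ode} shows that $\ell_s$ and $\eta$ are uniformly $O(\delta)$. Fix $\delta$ so small that $|\eta|\le1$ and $|H'|<\frac14$. Then $\det P\ge a^{-2}(1-16(H')^2)>0$, so $P$ is positive definite and $K^N\le0$. Finally, $|DF|^2/F^2$ and the entries of $P$ are $O((1+s^2)^{\alpha/2})$ uniformly in $t$. As $|s|\le2r$, the lower bound in \eqref{curv} follows.
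\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Hypersurfaces in manifolds of non-positive Ricci curvature}\label{hyp}

For hypersurfaces and $\alpha<2$, Maeta \cite{Maeta} also weakened $K^N\le0$ to $\Ric^N\le0$. The universal covering may then have a cut locus, and we replace the lifting by a form of Calabi's trick \cite{Calabi}.

\begin{thm}
Let $N^{m+1}$ be complete, with $\Ric^N\le0$ and $K^N\ge-L(1+r^2)$. If $\p:M^m\to N$ is a proper, non-negative biminimal isometric immersion, then $\bH\equiv0$.
\end{thm}

\begin{proof}
The sum in \eqref{sign} equals $\Ric^N(\bH,\bH)\le0$, so $\Delta|\bH|^2\ge2m|\bH|^4$ still holds. We follow the proof of Lemma~\ref{liouville} on $N$ itself. The function $w+\ep\psi$ is continuous and again has a minimum point $p$.

Let $\rho=r(\p(p))$, let $q$ be the midpoint of a minimizing geodesic from $q_0$ to $\p(p)$, and let $d=\dist_N(\cdot,q)$. Then $\p(p)$ is outside the cut locus of $q$, and
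$$
r^2\le(\rho/2+d)^2\le\rho^2/2+2d^2,
$$
with equality at $\p(p)$. So $\bar\psi=\log(1+\rho^2/2+2d^2)$ is smooth near $\p(p)$, and $p$ also minimizes $w+\ep\bar\psi$. By \eqref{chain} and \eqref{hess} with $\kappa^2=L(1+\rho^2)$, the function $\bar\psi$ satisfies \eqref{psi} at $p$ with $C=4+2\sqrt L$. The last inequality in the proof of Lemma~\ref{liouville} therefore holds with this $C$, and gives the same contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
K.~Akutagawa and S.~Maeta,
{\em Biharmonic properly immersed submanifolds in Euclidean spaces},
Geom. Dedicata {\bf 164} (2013), 351--355.

\bibitem{AK}
S.~Asserda and M.~Kassi,
{\em Biharmonic immersion in Cartan Hadamard manifold},
arXiv:1707.01925.

\bibitem{BO}
R.~L.~Bishop and B.~O'Neill,
{\em Manifolds of negative curvature},
Trans. Amer. Math. Soc. {\bf 145} (1969), 1--49.

\bibitem{Calabi}
E.~Calabi,
{\em An extension of E.~Hopf's maximum principle with an application to Riemannian geometry},
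Duke Math. J. {\bf 25} (1958), 45--56.

\bibitem{Chen}
B.-Y.~Chen,
{\em Some open problems and conjectures on submanifolds of finite type},
Soochow J. Math. {\bf 17} (1991), 169--188.

\bibitem{CY1}
S.-Y.~Cheng and S.-T.~Yau,
{\em Differential equations on Riemannian manifolds and their geometric applications},
Comm. Pure Appl. Math. {\bf 28} (1975), 333--354.

\bibitem{CY2}
S.-Y.~Cheng and S.-T.~Yau,
{\em Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces},
Ann. of Math. {\bf 104} (1976), 407--419.

\bibitem{FHY}
Y.~Fu, M.-C.~Hong and D.~Yang,
{\em Biharmonic hypersurfaces in space forms},
arXiv:2610.04165.

\bibitem{Jiang}
G.~Y.~Jiang,
{\em $2$-harmonic maps and their first and second variational formulas},
Chinese Ann. Math. Ser. A {\bf 7} (1986), 389--402.

\bibitem{LM}
E.~Loubeau and S.~Montaldo,
{\em Biminimal immersions},
Proc. Edinb. Math. Soc. {\bf 51} (2008), 421--437.

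\bibitem{Luo}
Y.~Luo,
{\em The maximal principle for properly immersed submanifolds and its applications},
arXiv:1505.06555.

\bibitem{Maeta}
S.~Maeta,
{\em Biminimal properly immersed submanifolds in complete Riemannian manifolds of non-positive curvature},
arXiv:1208.0473.

\bibitem{NU}
N.~Nakauchi and H.~Urakawa,
{\em Biharmonic submanifolds in a Riemannian manifold with non-positive curvature},
Results Math. {\bf 63} (2013), 467--474.

\bibitem{Omori}
H.~Omori,
{\em Isometric immersions of Riemannian manifolds},
J. Math. Soc. Japan {\bf 19} (1967), 205--214.

\bibitem{Ou}
Y.-L.~Ou,
{\em Biharmonic hypersurfaces in Riemannian manifolds},
Pacific J. Math. {\bf 248} (2010), 217--232.

\bibitem{OT}
Y.-L.~Ou and L.~Tang,
{\em On the generalized Chen's conjecture on biharmonic submanifolds},
Michigan Math. J. {\bf 61} (2012), 531--542.

\bibitem{PRS}
S.~Pigola, M.~Rigoli and A.~G.~Setti,
{\em Maximum principles on Riemannian manifolds and applications},
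Mem. Amer. Math. Soc. {\bf 174} (2005), no.~822.

\bibitem{Sakai}
T.~Sakai,
{\em Riemannian geometry},
Transl. Math. Monographs {\bf 149}, Amer. Math. Soc., 1996.

\bibitem{Yau}
S.-T.~Yau,
{\em Harmonic functions on complete Riemannian manifolds},
Comm. Pure Appl. Math. {\bf 28} (1975), 201--228.

\end{thebibliography}

\end{document}
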